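\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dPQ}{\frac{\mathrm{d}\mathcal{P}}{\mathrm{d}\mathcal{Q}}}
\newcommand{\MLE}{\hat{H}_{\mathrm{MLE}}}

\title{A short proof of the recovery thresholds\\ for hidden weighted sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
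A graph drawn uniformly from a known collection is hidden in a complete graph, by giving its edges weights from a distribution $\cP$ and all other edges weights from $\cQ$. For uniformly sparse collections and R\'enyi-stable distributions, Hou and Liu (COLT 2026) located the threshold for almost exact recovery and proved two lower bounds for partial recovery. Each of the four parts of their theorem has its own argument: Chernoff and union bounds, a distance-based Fano inequality, Sibson's mutual information, and a truncated second moment.

We prove all four parts by computing the mean of one random sum and applying the inequalities of Jensen and Cauchy--Schwarz. The proof is self-contained and takes under two pages. It also gives a stronger conclusion: every R\'enyi-stable pair has an All-or-Nothing transition, and only the first of the two stability assumptions is needed.
\end{abstract}

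\section{Introduction}
\label{sec:intro}

Let $\cH$ be a collection of $M$ subgraphs of the complete graph on $n$ vertices, each with $m$ edges, and let $\cP\ll\cQ$ be probability distributions. All of these depend on $n$, and $m\to\infty$. We identify a graph with its edge set and put $N=\binom n2$. A hidden graph $H^*$ is drawn uniformly from $\cH$. Given $H^*$, the $N$ weights $A=(A_e)$ are independent, with $A_e\sim\cP$ for $e\in H^*$ and $A_e\sim\cQ$ for $e\notin H^*$. An \emph{estimator} is a possibly randomized function $\hat H\in\cH$ of $A$, with no restriction on its running time. There are two notions of success.
\begin{itemize}
  \item Almost exact recovery: for some $\delta_n\to0$, we have $|\hat H\cap H^*|\ge(1-\delta_n)m$ with probability tending to $1$.
  \item Partial recovery: for a given constant $\lambda\in(0,1)$, we have $|\hat H\cap H^*|\ge\lambda m$ with probability tending to $1$.
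\end{itemize}
A transition is \emph{All-or-Nothing} (AoN) if almost exact recovery is possible on one side of it, while on the other side every estimator has overlap $o(m)$ with $H^*$ with high probability.

Hou and Liu~\cite{HL26} proved a threshold theorem for this model that covers, among other structures, perfect matchings, Hamiltonian cycles and spanning trees. The purpose of this paper is to give a simpler proof of it.

\subsection{Our results}

We first recall the hypotheses of~\cite{HL26}.

\medskip
\noindent\textbf{Assumptions on graph collections.}
The first moment threshold of $\cH$ is $p_{1M}=M^{-1/m}$. Throughout, we write
\[
  K:=\log(p_{1M}^{-1}),\qquad\text{so that}\qquad M=\exp(mK).
\]

\begin{definition}[Uniformly sparse]\label{def:sparse}
The collection $\cH$ is \emph{uniformly sparse} if $K\to\infty$ and, uniformly over $G\in\cH$ and $\ell\in\{0,\dots,m\}$,
\[
  \Pr_{H\sim\cH}\bigl[|H\cap G|=\ell\bigr]\le\exp\bigl(-\ell K+o(mK)\bigr).
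\]
\end{definition}

\noindent\textbf{Assumptions on distributions.}
Let $L$ denote the random variable $\log\dPQ$ under $\cP$. The KL divergence and the R\'enyi divergence of order $\alpha$ are
\[
  D:=D_{\mathrm{KL}}(\cP\|\cQ)=\E L,\qquad
  D_\alpha:=D_\alpha(\cP\|\cQ)=\frac1{\alpha-1}\log\E\exp\bigl((\alpha-1)L\bigr).
\]
The pair $\cP,\cQ$ is \emph{R\'enyi-stable} if both of the following hold.

\begin{assumption}\label{asm:one}
For each fixed $\theta>0$ there are orders $\alpha_n\in(0,1)$ with $\alpha_n\to1$, $1-\alpha_n=\omega(1/D)$, and $D_{\alpha_n}\ge(1-\theta)D$ for all large $n$.
\end{assumption}

\begin{assumption}\label{asm:two}
For each fixed $\theta>0$ there are orders $\beta_n>1$ with $\beta_n\to1$, $\beta_n-1=\Omega(1/D)$, and $D_{\beta_n}\le(1+\theta)D$ for all large $n$.
\end{assumption}

\begin{theorem}[Main theorem of Hou and Liu~\cite{HL26}]\label{thm:main}
Suppose that $\cH$ is uniformly sparse and that $\cP,\cQ$ are R\'enyi-stable. Fix constants $\eta>0$ and $\lambda\in(0,1)$.
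\begin{enumerate}
  \item If $D\ge(1+\eta)K$, then the maximum likelihood estimator (MLE) achieves almost exact recovery.
  \item If some estimator achieves almost exact recovery, then $D\ge(1-o(1))K$.
  \item If $\eta<\lambda$ and $D\le(\lambda-\eta)K$, then $\Pr[|\hat H\cap H^*|\ge\lambda m]\to0$ for every estimator $\hat H$.
  \item If $D_2\le(1-\eta)K$, then $\Pr[|\hat H\cap H^*|\ge\lambda m]\to0$ for every estimator $\hat H$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:main} from a pair of inequalities that hold for every $n$, every $\cH$ and every $\cP\ll\cQ$. The structure of $\cH$ enters them through one number,
\begin{equation}\label{eq:S}
  S:=\max_{G\in\cH}\sum_{H\in\cH}\exp\bigl(-K|H\setminus G|\bigr)
   =\max_{G\in\cH}\frac1M\sum_{H\in\cH}\exp\bigl(K|H\cap G|\bigr)\ \ge1.
\end{equation}
Write $y^+=\max(y,0)$, and let $\MLE$ be the MLE with ties broken arbitrarily.

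\begin{theorem}\label{thm:finite}
For every estimator $\hat H$,
\begin{align}
  (t-K)\,\frac{\E|H^*\setminus\MLE|}{m}&\le\frac{\log S}{m}+\E(t-L)^+
    &&\text{for all }t\ge K,\label{eq:all}\\
  (K-t)\left(\frac{\E|\hat H\cap H^*|}{m}\right)^{2}&\le\frac{\log S}{m}+\E(L-t)^+
    &&\text{for all }t\le K.\label{eq:nothing}
\end{align}
\end{theorem}

Under the hypotheses of Theorem~\ref{thm:main}, both right-hand sides are negligible at $t=D$. This gives the following statement, whose second half implies parts (2), (3) and (4) at once.

\begin{corollary}\label{cor:aon}
Let $\cH$ be uniformly sparse. Suppose that Assumption~\ref{asm:one} holds or, more generally, that $D<\infty$ and $\E|L-D|=o(D+K)$. Fix $\eta>0$.
\begin{enumerate}
  \item If $D\ge(1+\eta)K$, then $\E|H^*\setminus\MLE|=o(m)$.
  \item If $D\le(1-\eta)K$, then $\E|\hat H\cap H^*|=o(m)$ for every estimator $\hat H$.
\end{enumerate}
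\end{corollary}

\subsection{Technical overview and paper organization}

Give each edge a score equal to its log-likelihood ratio minus $K$. For each candidate $H\in\cH$, exponentiate the total score of its \emph{false} edges $H\setminus H^*$, and let $W$ be the sum of these terms. No planted weight appears in $W$. Its mean is therefore at most $S$, whatever $\cP$ and $\cQ$ are.

This one fact is used on both sides of the threshold. When planted edges have positive scores, the MLE can discard them only in exchange for false edges, and those are worth at most $\log W$ in total (Section~\ref{sec:upper}). When planted edges have negative scores, deleting them from a candidate raises its score. If the posterior favored candidates with many planted edges, $W$ would then be far larger than the partition function, which is rarely much smaller than $1$ (Section~\ref{sec:lower}).

It remains to see that a typical planted edge has score about $D-K$. Assumption~\ref{asm:one} controls only the lower tail of $L$. But $D$ is the mean of $L$, so the expected deviations above and below $D$ are equal. This is why the assumption introduced for the upper bound also gives the lower bounds. Section~\ref{sec:aon} makes this precise and finishes the proof of Theorem~\ref{thm:main}.

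The arguments of~\cite{HL26} for parts (2)--(4) use fewer hypotheses than the theorem lists. Appendix~\ref{sec:weaker} gives short proofs of those versions as well. It is not needed for Theorem~\ref{thm:main}.

\subsection{Related works}

The proof of Hou and Liu~\cite{HL26} is the only earlier proof of Theorem~\ref{thm:main} known to us; Table~\ref{tab:compare} compares it with ours. They obtain AoN in two cases, for stable pairs with $D_2=(1+o(1))D$ and for Gaussian weights, and they ask which pairs exhibit it. Corollary~\ref{cor:aon} contains both cases. The Cauchy--Schwarz step that ends our Section~\ref{sec:lower} is the one that ends their proof of part (4).

Ding, Wu, Xu and Yang~\cite{DWXY20} found the KL threshold for hidden nearest neighbor graphs, and Hajek, Wu and Xu~\cite{HWX17} had earlier found one for a hidden community. We keep from this line of work the comparison between the edges that the MLE drops and those that it adds. We do not need the large deviation exponents or the union bound over sets of dropped edges.

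Mossel, Niles-Weed, Sohn, Sun and Zadik~\cite{MNSSZ23} proved AoN for $\cP=\mathrm{Bern}(1)$ and $\cQ=\mathrm{Bern}(q)$. Their lower bound, which~\cite{HL26} extends to general weights through $D_2$, is the closest relative of ours. We use two of its ingredients. One is the Nishimori identity. The other is the planting trick of Achlioptas and Coja-Oghlan~\cite{AC08}, namely that the partition function is rarely small in the planted model; see also~\cite{MNSZ22}. Our changes are to remove the planted weights before taking the mean, which avoids $D_2$, and to use Jensen's inequality in place of a truncation by overlap. Bounding an expected overlap through expected logarithms is in the spirit of the work of Rao~\cite{Rao20} and Tao~\cite{Tao20} on the spread lemma.

Niles-Weed and Zadik~\cite{NZ20} proved AoN for Gaussian additive models, using a conditional second moment and the I-MMSE relation. Their signals need not be $0/1$ vectors, so their result is not covered by ours.

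\begin{table}[ht]
\caption{The tools behind each statement.}
\label{tab:compare}
\centering
\medskip
\begin{tabular}{|l|l|l|}
\hline
Statement & Proof in~\cite{HL26} & Proof here\\ \hline
Part (1) & Chernoff exponents and two union bounds & \eqref{eq:all} at $t=D$\\ \hline
Part (2) & distance-based Fano inequality & \eqref{eq:nothing} at $t=D$\\ \hline
Part (3) & variational formula for Sibson's information & \eqref{eq:nothing} at $t=D$\\ \hline
Part (4) & truncated second moment & \eqref{eq:nothing} at $t=D$\\ \hline
Gaussian AoN & part (1), Fano inequality and I-MMSE & \eqref{eq:all} and \eqref{eq:nothing} at $t=D$\\ \hline
\end{tabular}
\end{table}

\subsection{Discussions and open problems}

The concentration hypothesis in Corollary~\ref{cor:aon} cannot simply be dropped. Hou and Liu give an example without AoN in which $\cP=\mathrm{Bern}(\lambda)$, $\cQ=\mathrm{Bern}(o(1))$ and $D\sim\lambda K$. There $L=O(1)$ with probability $1-\lambda$, so $L$ is not concentrated and Assumption~\ref{asm:one} fails. We do not determine the optimal overlap for general $\cH$ when $L$ is not concentrated.

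Theorem~\ref{thm:finite} also bounds the width of the transition: the conclusions of Corollary~\ref{cor:aon} hold on the respective sides of $K$ once $|D-K|\gg\E|L-D|+(\log S)/m$. It does not resolve the behavior inside this window, which has been studied for particular structures in, for example,~\cite{MMX21,CDL26}. Since we work with expectations, it also does not give exponentially small failure probabilities; Theorem~\ref{thm:main} asserts no rate.

\section{Almost exact recovery upper bound by one first moment}
\label{sec:upper}

Let $L_e:=\log\dPQ(A_e)\in[-\infty,\infty)$, with the convention $\exp(-\infty)=0$. Given $H^*$, these variables are independent. For $e\in H^*$, the variable $L_e$ is distributed as $L$ and is almost surely finite. For $e\notin H^*$, the variable $\exp(L_e)$ has mean $1$. Define the score $w(F)$ of an edge set $F$, and the sum $W$, by
\[
  w(F):=\sum_{e\in F}(L_e-K),\qquad W:=\sum_{H\in\cH}\exp\bigl(w(H\setminus H^*)\bigr).
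\]
The term $H=H^*$ shows that $W\ge1$.

\begin{lemma}\label{lem:W}
$\E\log W\le\log S$.
\end{lemma}
\begin{proof}
By independence, $\E[W\mid H^*]=\sum_{H\in\cH}\exp(-K|H\setminus H^*|)\le S$. Apply Jensen's inequality.
\end{proof}

\noindent\textbf{Proof of the upper bound \eqref{eq:all} in Theorem~\ref{thm:finite}.}
All members of $\cH$ have $m$ edges, so $\MLE$ maximizes $w$ over $\cH$. Canceling the common edges in $w(H^*)\le w(\MLE)$ gives
\[
  w(H^*\setminus\MLE)\le w(\MLE\setminus H^*)\le\log W.
\]
Summing $t-K\le(L_e-K)+(t-L_e)^+$ over $e\in H^*\setminus\MLE$, we obtain
\[
  (t-K)\,|H^*\setminus\MLE|\le\log W+\sum_{e\in H^*}(t-L_e)^+.
\]
Take expectations, use Lemma~\ref{lem:W}, and divide by $m$.
\qed

\section{Recovery lower bound by the same first moment}
\label{sec:lower}

Since $M=\exp(mK)$, the partition function
\[
  Z:=\sum_{H\in\cH}\exp(w(H))=\frac1M\sum_{H\in\cH}\prod_{e\in H}\dPQ(A_e)
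\]
is the density of the law of $A$ with respect to $\cQ^{\otimes N}$. Hence $Z>0$ almost surely, and
\begin{equation}\label{eq:Z}
  \E\log(1/Z)\le\E[1/Z]-1=\cQ^{\otimes N}(Z>0)-1\le0.
\end{equation}
By Bayes' rule, the posterior law of $H^*$ and its edge marginals are
\[
  \pi(H):=\frac{\exp(w(H))}{Z},\qquad x_e:=\sum_{H\ni e}\pi(H)=\Pr[e\in H^*\mid A].
\]

\noindent\textbf{Proof of the lower bound \eqref{eq:nothing} in Theorem~\ref{thm:finite}.}
We may assume that $\E(L-t)^+<\infty$. Since $w(H\setminus H^*)=w(H)-w(H\cap H^*)$, Jensen's inequality for $\pi$ gives
\[
  \log\frac WZ=\log\sum_{H\in\cH}\pi(H)\exp\bigl(-w(H\cap H^*)\bigr)
  \ge-\sum_{H\in\cH}\pi(H)\,w(H\cap H^*)=\sum_{e\in H^*}x_e(K-L_e).
\]
As $K-t\le(K-L_e)+(L_e-t)^+$ and $0\le x_e\le1$, it follows that
\[
  (K-t)\sum_{e\in H^*}x_e\le\log\frac WZ+\sum_{e\in H^*}(L_e-t)^+.
\]
Conditioning on $A$ shows that $\E\sum_{e\in H^*}x_e=\E\sum_ex_e^2$, where the second sum runs over all $N$ edges. Taking expectations and using Lemma~\ref{lem:W} and~\eqref{eq:Z}, we get
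\begin{equation}\label{eq:marginals}
  (K-t)\,\E\sum_ex_e^2\le\log S+m\,\E(L-t)^+.
\end{equation}
Finally, $\hat H$ has $m$ edges and is independent of $H^*$ given $A$. By Cauchy--Schwarz,
\[
  \bigl(\E|\hat H\cap H^*|\bigr)^2=\Bigl(\E\sum_{e\in\hat H}x_e\Bigr)^2\le m\,\E\sum_ex_e^2.
\]
Multiply by $(K-t)/m^2\ge0$ and apply~\eqref{eq:marginals}.
\qed

\section{AoN under R\'enyi-stable distributions}
\label{sec:aon}

Each of the two error terms in Theorem~\ref{thm:finite} is controlled by one hypothesis.

\begin{lemma}\label{lem:sparse}
If $\cH$ is uniformly sparse, then $\log S=o(mK)$.
\end{lemma}
\begin{proof}
Group the last sum in~\eqref{eq:S} by the value of $|H\cap G|$. Definition~\ref{def:sparse} gives $S\le(m+1)\exp(o(mK))$, and $\log(m+1)\le m=o(mK)$ because $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:stable}
Under Assumption~\ref{asm:one}, $D$ is finite for all large $n$, and $\E|L-D|=o(D)$.
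\end{lemma}
\begin{proof}
Fix $\theta\in(0,1)$, take $\alpha=\alpha_n$ from the assumption, and put $a=1-\alpha$. Since $\E\exp(-aL)>0$, the divergence $D_\alpha$ is finite, and for large $n$ so is $D\le D_\alpha/(1-\theta)$. The definition of $D_\alpha$ says that $\E\exp(a(D_\alpha-L))=1$. Using $D\le\theta D+D_\alpha$ and then $y^+\le\exp(ay)/a$, we find
\[
  \E(D-L)^+\le\theta D+\E(D_\alpha-L)^+\le\theta D+\frac1a=(\theta+o(1))D.
\]
Because $\E L=D$, we have $\E|L-D|=2\,\E(D-L)^+$. The claim follows since $\theta$ is arbitrary.
\end{proof}

\noindent\textbf{Proof of Corollary~\ref{cor:aon}.}
By Lemma~\ref{lem:stable}, it suffices to treat the hypothesis $\E|L-D|=o(D+K)$. Take $t=D$ in Theorem~\ref{thm:finite}. By Lemma~\ref{lem:sparse}, the right-hand sides are $o(D+K)$. In both cases of the corollary, $|D-K|\ge\frac{\eta}{2+\eta}(D+K)$. Now divide~\eqref{eq:all} in the first case, and~\eqref{eq:nothing} in the second, by $|D-K|$.
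\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
For part (1), Corollary~\ref{cor:aon} gives positive numbers $\delta_n\to0$ with $\E|H^*\setminus\MLE|\le\delta_n^2m$. By Markov's inequality, $\Pr[|H^*\setminus\MLE|>\delta_nm]\le\delta_n$.

For part (2), suppose that $\liminf D/K<1$. Along a subsequence, Corollary~\ref{cor:aon} then gives every estimator expected overlap $o(m)$. Almost exact recovery would force expected overlap $(1-o(1))m$.

In part (3) we have $D\le(1-\eta)K$ because $\lambda<1$. The same holds in part (4), because $D\le D_2$ by Jensen's inequality. In both cases, Corollary~\ref{cor:aon} and Markov's inequality give $\Pr[|\hat H\cap H^*|\ge\lambda m]\to0$.
\qed

\medskip
Gaussian weights need no separate argument. If $\cP=N(\mu,1)$ and $\cQ=N(0,1)$, then $L$ has variance $\mu^2=2D$. Thus $\E|L-D|\le\sqrt{2D}\le(D+K)/\sqrt{2K}=o(D+K)$, and Corollary~\ref{cor:aon} applies.

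\appendix

\section{Lower bounds under fewer assumptions}
\label{sec:weaker}

The proofs in~\cite{HL26} establish the following refinement of Theorem~\ref{thm:main}, which is used there for the Bernoulli example without AoN.

\begin{proposition}
Let $\cH$ be uniformly sparse. Parts (2) and (4) of Theorem~\ref{thm:main} hold for all $\cP\ll\cQ$, and part (3) holds under Assumption~\ref{asm:two} alone.
\end{proposition}

\begin{proof}
For part (4), take $t=D_2$ in~\eqref{eq:nothing}. Then $K-t\ge\eta K$ and $\E(L-t)^+\le\E\exp(L-t)=1$. By Lemma~\ref{lem:sparse} the expected overlap is $o(m)$, and Markov's inequality applies.

For the other two parts we use the standard change of measure behind converses in channel coding (compare~\cite{Ari73}). Put $V=|\hat H\cap H^*|$ and $T=\sum_{e\in H^*}L_e$. Given $H^*$, the law of $A$ has density $\exp(T)$ with respect to $\cQ^{\otimes N}$. Therefore, by~\eqref{eq:S},
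\begin{equation}\label{eq:change}
  \E\exp(KV-T)\le\E_{A\sim\cQ^{\otimes N}}\left[\frac1M\sum_{H\in\cH}\exp\bigl(K|\hat H(A)\cap H|\bigr)\right]\le S.
\end{equation}
Jensen's inequality gives $K\,\E V\le\log S+mD$, a bound that is trivial if $D=\infty$. Almost exact recovery implies $\E V=(1-o(1))m$, so part (2) follows from Lemma~\ref{lem:sparse}.

For part (3), take $\beta=\beta_n$ from Assumption~\ref{asm:two} with $\theta=\eta/2$. Then $D_\beta\le(\lambda-\eta/2)K$ for large $n$. Put $s=(\beta-1)/\beta$, so that $(\beta-1)(1-s)=s$. Since $\E\exp((\beta-1)T)=\exp((\beta-1)mD_\beta)$, H\"older's inequality and~\eqref{eq:change} yield
\[
  \E\exp(sKV)\le\bigl(\E\exp(KV-T)\bigr)^{s}\bigl(\E\exp((\beta-1)T)\bigr)^{1-s}\le S^s\exp(smD_\beta).
\]
By Markov's inequality and Lemma~\ref{lem:sparse},
\[
  \Pr[V\ge\lambda m]\le\exp\bigl(-(\eta/2-o(1))\,sKm\bigr).
\]
Here $sK=\Omega(1)$, because $\beta\to1$, $\beta-1=\Omega(1/D)$ and $D\le K$. As $m\to\infty$, the bound tends to $0$.
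\end{proof}

\end{document}
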